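\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \Vol {\text{\rm Vol}}
\def \RR {\mathbb R}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cA {\mathcal A}
\def \cB {\mathcal B}
\def \cF {\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the polynomial bound in Dvoretzky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag and Moshe recently proved that a convex body of dimension
$n \geq (C/\eps)^{(\ell+1)/2} |\log \eps|$ has an $\ell$-dimensional section,
through a prescribed interior point, that is within a factor $1+\eps$ of a Euclidean ball.
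We give a shorter proof, with an explicit constant. We keep their random operator, but we
study just one random variable: the largest norm that the operator attains on a fixed spherical cap.
By symmetry, this variable is occasionally very close to $1$. By the Brunn-Minkowski
inequality for two sets, it is then almost always fairly close to $1$.
The proof uses neither nets nor Minkowski averages over the sphere, and a single estimate
gives the ellipsoidal, the Euclidean and the simultaneous forms of the theorem.
\end{abstract}

\section{Introduction}

By Dvoretzky's theorem, every convex body of sufficiently large dimension has an
$\ell$-dimensional section that is Euclidean up to a factor of $1+\eps$.
Klartag and Moshe \cite{KM} have shown that for each $\ell$, a dimension polynomial
in $1/\eps$ is large enough.

\medskip The purpose of this note is to give a simpler proof of their theorem, in the following form:

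\begin{theorem}[Klartag and Moshe] \label{thm_ball}
Let $\ell \geq 1$ and $0 < \eps < 1/2$, and suppose that
\begin{equation} \label{eq_dim}
n \geq 64 \, \ell \left( \frac{16}{\eps} \right)^{\frac{\ell+1}{2}} |\log \eps|.
\end{equation}
Then for every convex body $K \subseteq \RR^n$ with the origin in its interior there are
an $\ell$-dimensional subspace $E \subseteq \RR^n$ and $r > 0$ with
$$ r (B^n \cap E) \subseteq K \cap E \subseteq (1+\eps) \, r (B^n \cap E), $$
where $B^n$ is the Euclidean unit ball.
\end{theorem}

Since $64 \ell \leq 64^{(\ell+1)/2}$, condition (\ref{eq_dim}) holds whenever
$n \geq (C/\eps)^{(\ell+1)/2} |\log \eps|$ with $C = 1024$. Thus Theorem \ref{thm_ball}
contains both Theorem 1.1 and Theorem 1.2 of \cite{KM}. The body $K$ need not be symmetric.

\medskip The existence of nearly-Euclidean sections is due to Dvoretzky \cite{Dv}.
Milman's proof by concentration of measure \cite{M71} was refined by Gordon \cite{G},
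Schechtman \cite{S} and Paouris and Valettas \cite{PV}, who reached the sufficient condition
$n \geq \exp(C \ell |\log \eps| / \eps)$ for symmetric bodies.
For the conjecture that a polynomial suffices, see Milman \cite{M88}.
The proof in \cite{KM}, which is the only earlier proof of this conjecture that we know of,
rests on a new way of choosing the section at random. For the cube, it reduces to a
construction of Gordon, Litvak, Pajor and Tomczak-Jaegermann \cite{GLPT}.
One picks an operator uniformly from the convex body
$$ \cB(K) = \left \{ T \in \RR^{n \times \ell} \, ; \, T(B^{\ell}) \subseteq K \right \}, $$
whose dimension we denote throughout by $d = n \ell$. We use the same model, and we first
prove the following explicit version of \cite[Theorem 1.3]{KM}.

\begin{theorem}[Klartag and Moshe] \label{thm_random}
In the setting of Theorem \ref{thm_ball}, let $T$ be uniformly distributed in $\cB(K)$,
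and put $E = T(\RR^\ell)$ and $\cF = T(B^\ell)$. Outside an event of probability at most
$$ \frac{1}{4} \exp \left( -\frac{n}{16} \left( \frac{\eps}{16} \right)^{\frac{\ell+1}{2}} \right), $$
the operator $T$ is injective and $\cF \subseteq K \cap E \subseteq (1+\eps) \cF$.
\end{theorem}

The argument in \cite{KM} starts from a $c\sqrt{\eps}$-net of the sphere $S^{\ell-1}$. It attaches to each
point of the net the set of operators that are too small at that point. A local estimate shows that the
Minkowski average of all these sets lies in a smaller copy of $\cB(K)$. The Brunn-Minkowski inequality
and a union bound then control $T$ on the net, and a second local estimate leads back to the sphere.
To get a Euclidean ball, one solves a variational problem for certain scaling factors and runs the argument again.

\medskip Our proof looks instead at the point where $\| T v \|_K$ is {\it largest}:
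\begin{center}
{\it The maximum of $\| T v \|_K$ over $S^{\ell-1}$ is usually within $1/d$ of $1$, and it has no preferred direction.
So a fixed cap has some chance of containing a value above $1 - 1/d$. By log-concavity,
the chance that the cap contains no value above $1 - k/d$ decays exponentially in $k$.}
\end{center}
This removes the net, the bound on its size and the lemma on Minkowski averages.
The symmetry that moves the maximum into the cap also moves the minimum there, and so it does
the job of the union bound as well. One local estimate remains, and it is the triangle inequality on a sphere.
Moreover, the dimension enters only through the probability that the maximum exceeds $1 - 1/d$.
For this reason the same estimate applies, unchanged, to several bodies at once.

\medskip We take three ideas from \cite{KM}: the random model, the use of the Brunn-Minkowski inequality
in the space of operators, and the passage to Euclidean balls by intersecting rescaled bodies.
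Turning a weak probability bound into a strong one by log-concavity is a classical device.
It appears in Borell's lemma \cite{Bo} and, for lower tails, in the small ball estimate of
Lata{\l}a and Oleszkiewicz \cite{LO}, which Klartag and Vershynin \cite{KV} applied to random sections.
Our contribution is to apply it to the maximum over a cap, where symmetry alone supplies the weak bound.

\medskip We do not improve the exponent $(\ell+1)/2$ or the logarithmic factor. We do recover the sharp
behavior for large $\ell$. Let $N(\ell, \eps)$ be the least $N$ such that in every dimension $n \geq N$,
every convex body $K$ with the origin in its interior satisfies $\cF \subseteq K \cap E \subseteq (1+\eps) \cF$
for some $\ell$-dimensional subspace $E$ and some centered ellipsoid $\cF \subseteq E$.
The next statement is the upper bound in \cite[Proposition 1.4]{KM}. The cube shows that it is optimal, see \cite[Lemma A.2]{KM}.

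\begin{proposition} \label{prop_large}
For $0 < \eps < 1/2$,
$$ \limsup_{\ell \to \infty} N(\ell, \eps)^{1/\ell} \leq \frac{1+\eps}{\sqrt{\eps(2+\eps)}}. $$
\end{proposition}

Section \ref{sec2} contains the main estimate and the proofs of Theorem \ref{thm_random} and
Proposition \ref{prop_large}. Section \ref{sec3} treats several bodies and ends with the proof of Theorem \ref{thm_ball}.

\medskip All convex bodies in $\RR^n$ below contain the origin in their interior. The Minkowski functional of $K$ is
$$ \| x \|_K = \inf \{ t > 0 \, ; \, x \in t K \} = \max_{z \in K^\circ} \langle z, x \rangle, $$
where $K^\circ$ is the polar body. For $T \in \RR^{n \times \ell}$ we set
$\| T \|_K = \max_{v \in S^{\ell-1}} \| T v \|_K$. This is a norm whose unit ball is $\cB(K)$.
The rotation-invariant probability measure on $S^{\ell-1}$ is denoted by $\sigma$.
Beyond elementary convexity, we use only the Brunn-Minkowski inequality \cite[Lecture 5]{Ball}:
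for non-empty compact sets $A, B \subseteq \RR^d$ and $0 < \lambda < 1$,
\begin{equation} \label{eq_BM}
\Vol(\lambda A + (1-\lambda) B) \geq \Vol(A)^{\lambda} \, \Vol(B)^{1-\lambda}.
\end{equation}

\section{A proof using a single spherical cap}
\label{sec2}

Fix a point of $S^{\ell-1}$. For $0 < \theta \leq \pi/2$, let $D_\theta$ be the closed cap of angular
radius $\theta$ around this point. A standard projection argument, recalled in the Appendix, gives
\begin{equation} \label{eq_cap}
\frac{\sin^{\ell-1} \theta}{2 \ell} \leq \sigma(D_\theta) \leq \frac{1}{2}.
\end{equation}
The following observation replaces the two local estimates of \cite{KM}.

\begin{lemma} \label{lem_lip}
For $T \in \cB(K)$, the function $v \mapsto \arccos \| T v \|_K$ is $1$-Lipschitz on $S^{\ell-1}$
with respect to the angular distance.
\end{lemma}

\begin{proof}
We have $\| T v \|_K = \max_{y \in Y} \langle y, v \rangle$ for $Y = T^*(K^\circ)$, and
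$Y \subseteq B^\ell$ because $\| T \|_K \leq 1$. Now $\arccos \langle y, v \rangle$ is the angle between
the unit vectors $(v,0)$ and $(y, \sqrt{1 - |y|^2})$ in $\RR^{\ell+1}$. Hence $\arccos \| T v \|_K$
is the angular distance from $(v,0)$ to a fixed subset of $S^{\ell}$.
\end{proof}

Here is the main estimate. Theorem \ref{thm_random} requires only the case $L = K$, in which
\begin{equation} \label{eq_p}
\PP \left( \| T \|_K > 1 - 1/d \right) = 1 - (1 - 1/d)^d \geq 1/2.
\end{equation}

\begin{proposition} \label{prop_main}
Let $L \subseteq K \subseteq \RR^n$ be convex bodies, let $T$ be uniformly distributed in $\cB(L)$, and set
$p = \PP ( \| T \|_K > 1 - 1/d )$. Then for $0 < \theta \leq \pi/6$,
$$ \sigma(D_\theta) \cdot \PP \left( \min_{v \in S^{\ell-1}} \| T v \|_K \leq \cos 3 \theta \right)
\leq \exp \big( - p \, \sigma(D_\theta) \, d \, (1 - \cos \theta) \big). $$
\end{proposition}

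\begin{proof}
For any cap $D$ and any interval $I$,
\begin{equation} \label{eq_sym}
\PP \left( \exists v \in D, \ \| T v \|_K \in I \right) \geq
\sigma(D) \cdot \PP \left( \exists v \in S^{\ell-1}, \ \| T v \|_K \in I \right).
\end{equation}
Indeed, $T$ has the same law as $TU$, where $U \in O(\ell)$ is Haar distributed and independent of $T$.
Given $T$ and a unit vector $v$ with $\| T v \|_K \in I$, the vector $U^{-1} v$ falls in $D$ with probability $\sigma(D)$.
We now bound the lower tail of
$$ X = X(T) = \max_{v \in D_\theta} \| T v \|_K, $$
which is a convex function on $\cB(L)$ with values in $[0,1]$.

\medskip \noindent {\it The maximum.} By (\ref{eq_sym}) with $I = (1 - 1/d, 1]$, we have
$\PP(X \leq 1 - 1/d) \leq 1 - p \, \sigma(D_\theta)$.

\medskip \noindent {\it Log-concavity.} For $1 \leq k \leq d$ let $\cA_k = \{ T \in \cB(L) \, ; \, X(T) \leq 1 - k/d \}$.
By convexity, $\frac{1}{k} \cA_k + (1 - \frac{1}{k}) \cB(L) \subseteq \cA_1$. Thus (\ref{eq_BM}) gives
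\begin{equation} \label{eq_tail}
\PP(X \leq 1 - k/d) \leq \PP(X \leq 1 - 1/d)^k \leq \exp \big( - p \, \sigma(D_\theta) \, k \big).
\end{equation}

\medskip \noindent {\it The minimum.} The cap $D_\theta$ has diameter at most $2 \theta$. So if
$\| T v \|_K \leq \cos 3 \theta$ for some $v \in D_\theta$, then $X \leq \cos \theta$ by Lemma \ref{lem_lip}.
By (\ref{eq_sym}) with $I = [0, \cos 3 \theta]$,
$$ \sigma(D_\theta) \cdot \PP \left( \min_{v \in S^{\ell-1}} \| T v \|_K \leq \cos 3 \theta \right) \leq \PP(X \leq \cos \theta). $$
Now apply (\ref{eq_tail}) with $k = d(1 - \cos \theta)$. If this $k$ is less than $1$, the proposition
holds trivially, since $\sigma(D_\theta) \leq 1/2 < e^{-1/2}$.
\end{proof}

It remains to choose the angle.

\begin{corollary} \label{cor_main}
Let $L, K, T$ and $p$ be as in Proposition \ref{prop_main}, and let $0 < \eps < 1/2$.
Put $E = T(\RR^\ell)$ and $\cF = T(B^\ell)$. Outside an event of probability at most
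\begin{equation} \label{eq_fail}
\frac{1}{4} \exp \left( 4 \ell |\log \eps| - \frac{p n}{4} \left( \frac{\eps}{16} \right)^{\frac{\ell+1}{2}} \right),
\end{equation}
the operator $T$ is injective and $\cF \subseteq K \cap E \subseteq \sqrt{1+\eps} \, \cF$.
\end{corollary}

\begin{proof}
Define $\theta \in (0, \pi/6)$ by $\sin^2 \theta = \eps / 16$. Then $1 - \cos \theta \geq \eps/32$, and (\ref{eq_cap}) yields
$$ \sigma(D_\theta) \, d \, (1 - \cos \theta) \geq \frac{n}{4} \left( \frac{\eps}{16} \right)^{\frac{\ell+1}{2}}
\qquad \text{and} \qquad
\frac{4}{\sigma(D_\theta)} \leq 8 \ell \left( \frac{16}{\eps} \right)^{\frac{\ell-1}{2}} \leq \eps^{-4 \ell}. $$
The last inequality uses $8 \ell \leq 2^{\ell+2} \leq \eps^{-\ell-2}$ and $16/\eps \leq \eps^{-5}$.
Also, $\cos^2 3\theta \geq 1 - 9 \sin^2 \theta \geq 1/(1+\eps)$. By Proposition \ref{prop_main},
outside an event of probability at most (\ref{eq_fail}),
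$$ \frac{|x|}{\sqrt{1+\eps}} \leq \| T x \|_K \leq |x| \qquad \qquad (x \in \RR^\ell). $$
These inequalities are equivalent to the stated conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_random}]
Set $a = (n/16) (\eps/16)^{(\ell+1)/2}$, so that (\ref{eq_dim}) reads $4 \ell |\log \eps| \leq a$.
Apply Corollary \ref{cor_main} with $L = K$. By (\ref{eq_p}), the bound (\ref{eq_fail}) is at most
$e^{a - 2a}/4 = e^{-a}/4$.
\end{proof}

\subsection{A wider cap for large $\ell$}

\begin{proof}[Proof of Proposition \ref{prop_large}]
Let $\beta = \arccos (1/(1+\eps))$, fix $0 < \theta < \beta$ and set $\varphi = (\beta - \theta)/2$.
Take $T$ uniform in $\cB(K)$ and let $X$ be its maximum over $D_\theta$, as above.
The proof of (\ref{eq_tail}) did not use the restriction $\theta \leq \pi/6$. Suppose that
\begin{equation} \label{eq_large}
n > \frac{4 \log \left( 2 \ell / \sin^{\ell-1} \varphi \right)}{(1 - \cos \varphi) \sin^{\ell-1} \theta}.
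\end{equation}
In particular $k = d(1 - \cos \varphi) \geq 1$. If $\| T v \|_K \leq \cos \beta$ for some $v \in D_\varphi$,
then $X \leq \cos \varphi$ by Lemma \ref{lem_lip}, since all of $D_\theta$ is within distance $\theta + \varphi$ of $v$.
By (\ref{eq_sym}), (\ref{eq_tail}), (\ref{eq_p}) and (\ref{eq_cap}),
$$ \PP \left( \min_{v \in S^{\ell-1}} \| T v \|_K \leq \frac{1}{1+\eps} \right)
\leq \frac{\PP(X \leq \cos \varphi)}{\sigma(D_\varphi)}
\leq \frac{2 \ell}{\sin^{\ell-1} \varphi} \, e^{-\frac{n}{4} (1 - \cos \varphi) \sin^{\ell-1} \theta} < 1. $$
So the desired section exists whenever (\ref{eq_large}) holds, and
$\limsup_{\ell} N(\ell,\eps)^{1/\ell} \leq 1/\sin \theta$. Finally let $\theta \to \beta$,
and note that $\sin \beta = \sqrt{\eps(2+\eps)}/(1+\eps)$.
\end{proof}

\section{Rescaling several convex bodies}
\label{sec3}

Given $K_1, \ldots, K_m$, we wish to apply Corollary \ref{cor_main} to each of them, with $L$ equal to their
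intersection. All that is needed is that none of the corresponding probabilities $p$ be small.
This is arranged by shrinking any body for which $p$ is small. The resulting factors are a discrete
substitute for the balancing scales of \cite[Section 3]{KM}.

\begin{lemma} \label{lem_scales}
For any convex bodies $K_1, \ldots, K_m \subseteq \RR^n$ there are $r_1, \ldots, r_m > 0$ such that
a uniformly distributed $T \in \cB \big( \bigcap_j r_j K_j \big)$ satisfies
\begin{equation} \label{eq_scales}
\PP \left( \| T \|_{r_i K_i} > 1 - 1/d \right) \geq \frac{1}{2m} \qquad \qquad (i = 1, \ldots, m).
\end{equation}
\end{lemma}

\begin{proof}
Start with $r_1 = \ldots = r_m = 1$. As long as (\ref{eq_scales}) fails for some $i$, multiply one such $r_i$ by $1 - 1/d$.
Each step removes at most a fraction $1/(2m)$ of the volume of $\cB \big( \bigcap_j r_j K_j \big)$.
Since $(1 - 1/(2m))^m \geq 1/2$, after $km$ steps this volume is at least $2^{-k}$ times its initial value.
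By then some index has been chosen at least $k$ times, so the volume is at most $e^{-k} \max_i \Vol(\cB(K_i))$.
The two bounds are incompatible for large $k$, hence the process stops.
\end{proof}

\begin{theorem} \label{thm_sim}
Let $m \geq 2$, $\ell \geq 1$ and $0 < \eps < 1/2$, and suppose that
\begin{equation} \label{eq_dim_m}
n \geq 8 m \left( \frac{16}{\eps} \right)^{\frac{\ell+1}{2}} \left( 4 \ell |\log \eps| + \log \frac{m}{2} \right).
\end{equation}
Let $K_1, \ldots, K_m \subseteq \RR^n$ be convex bodies, let $r_1, \ldots, r_m > 0$ satisfy (\ref{eq_scales}),
and let $T$ be uniformly distributed in $\cB \big( \bigcap_j r_j K_j \big)$. Put $E = T(\RR^\ell)$ and $\cF = T(B^\ell)$.
With probability at least $1/2$, the operator $T$ is injective and
$$ \cF \subseteq (r_i K_i) \cap E \subseteq \sqrt{1+\eps} \, \cF \qquad \qquad (i = 1, \ldots, m). $$
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor_main} with $L = \bigcap_j r_j K_j$ and $K = r_i K_i$.
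By (\ref{eq_scales}) and (\ref{eq_dim_m}), each of the $m$ exceptional events has probability at most $1/(2m)$.
\end{proof}

\begin{remark}
The balancing scales of \cite{KM} are the maximizers of
$\Vol \big( \cB ( \bigcap_j r_j K_j ) \big) / ( \prod_j r_j )^{d/m}$.
They also satisfy (\ref{eq_scales}). Indeed, comparing $r_i$ with $(1 - 1/d) r_i$ gives
$$ \PP \left( \| T \|_{r_i K_i} \leq 1 - 1/d \right) \leq (1 - 1/d)^{d/m} \leq e^{-1/m} \leq 1 - \frac{1}{2m}. $$
Furthermore, (\ref{eq_dim_m}) holds when $n \geq (512/\eps)^{(\ell+1)/2} ( m |\log \eps| + (m \log m)/\ell )$.
Thus Theorem \ref{thm_sim}, together with Theorem \ref{thm_random} for $m=1$, contains the simultaneous theorem
\cite[Theorem 3.4]{KM} as it is stated there.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_ball}]
For $m = 2$, conditions (\ref{eq_dim}) and (\ref{eq_dim_m}) coincide.
Apply Lemma \ref{lem_scales} and Theorem \ref{thm_sim} to $K_1 = K$ and $K_2 = B^n$.
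With $s = \sqrt{1+\eps}$, we obtain an $\ell$-dimensional subspace $E$ and an ellipsoid $\cF$ for which
$$ s^{-1} r_2 (B^n \cap E) \subseteq \cF \subseteq (r_1 K) \cap E \subseteq s \cF \subseteq s \, r_2 (B^n \cap E). $$
Take $r = r_2 / (s r_1)$.
\end{proof}

\appendix
\section{Appendix}

For completeness we verify the standard estimate (\ref{eq_cap}); compare \cite[Lecture 2]{Ball}.
For $\ell = 1$ the cap is one of the two points of $S^0$, and all three quantities equal $1/2$.
Let $\ell \geq 2$. The cap $D_\theta$ lies in a hemisphere, which gives the upper bound.
It projects orthogonally onto an $(\ell-1)$-dimensional ball of radius $\sin \theta$, so its area is at least
$\sin^{\ell-1} \theta \cdot \Vol(B^{\ell-1})$. The area of $S^{\ell-1}$ is
$\ell \, \Vol(B^\ell) \leq 2 \ell \, \Vol(B^{\ell-1})$, because $B^\ell \subseteq B^{\ell-1} \times [-1,1]$.
Dividing gives the lower bound.

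\end{document}
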